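\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sq}{\mathfrak{s}_{\sigma}}
\newcommand{\ft}{\widehat}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dr}{\,\frac{dr}{r}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title[The range of validity of Fourier interpolation]{The range of validity of Fourier interpolation on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

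\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the interpolation formula of Radchenko and Viazovska. Suppose that an even function $f\in L^2(\RR)$ and its Fourier transform are continuous, and that their values at $\sqrt n$ are $O(n^{-\alpha})$ with $\alpha>3/4$. Then the formula holds for $f$ if and only if $f''+4\pi^2x^2f$ lies in the dual of the Fourier symmetric Sobolev space. The exponent $3/4$ cannot be lowered without losing absolute convergence. We also find the exact integral test on the $L^2$ moments of $f$ that guarantees the formula. No moment condition on the Fourier transform is needed.
\end{abstract}
\maketitle

\section{Introduction}
We normalize the Fourier transform by
\[\cF f(\xi)=\ft f(\xi)=\int_{-\infty}^{\infty}f(x)e^{-2\pi i\xi x}dx.\]
Radchenko and Viazovska~\cite[Theorem~1]{RV} constructed even Schwartz functions $a_n$ such that
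\begin{equation}\label{eq:RV}
f(x)=\sum_{n=0}^{\infty}a_n(x)f(\sqrt n)+\sum_{n=0}^{\infty}\ft a_n(x)\ft f(\sqrt n)
\end{equation}
for every even Schwartz function $f$. They extended~\eqref{eq:RV} to the case when $f$ and $\ft f$ are $O((1+|x|)^{-13})$, and asked whether absolute convergence of the right-hand side is all that is needed. Bondarenko, Radchenko, and Seip~\cite[Theorem~7.1]{BRS} proved~\eqref{eq:RV}, with conditional convergence, for integrable $f$ and $\ft f$ whose derivatives are integrable against $(1+|x|)^{1/2}\log^3(e+|x|)$. On the other hand, Bondarenko and Seip~\cite{BS} answered the question in the negative: there is a nonzero integrable $f=\ft f$ that vanishes at every $\sqrt n$.

Thus something beyond the size of the samples decides whether~\eqref{eq:RV} holds. Our aim is to identify it. Call $f$ \emph{admissible} if it is even and square integrable, and both $f$ and $\ft f$ are continuous. This covers all even continuous $f$ with $f,\ft f\in L^1$. Let $\cH^{-1}$ be the space of distributions $u_0+xu_1+u_2'$ with $u_0,u_1,u_2\in L^2(\RR)$. It is the dual of the Fourier symmetric Sobolev space $\cH^1=\{v\colon v,\,xv,\,v'\in L^2\}$. Fix any $\sigma\in(0,1/4]$, denote by $\sq$ the Hilbert space of sequences with $\sum_{n\ge0}(1+n)^{1/2+\sigma}|x_n|^2<\infty$, and put
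\[\Psi(f)=(f(\sqrt n))_{n\ge0}\oplus(\ft f(\sqrt n))_{n\ge0}.\]
A sequence that is $O(n^{-\alpha})$ with $\alpha>3/4$ belongs to $\sq$ for small $\sigma$.

\begin{theorem}\label{thm:main}
Let $f$ be admissible with $\Psi(f)\in\sq\oplus\sq$. Then the right-hand side of~\eqref{eq:RV} converges absolutely and locally uniformly, and it equals $f(x)$ for all $x$ if and only if
\begin{equation}\label{eq:rad}
f''+4\pi^2x^2f\in\cH^{-1}.
\end{equation}
For an arbitrary admissible $f$, condition~\eqref{eq:rad} implies~\eqref{eq:RV} at every $x$ at which the right-hand side converges absolutely.
\end{theorem}

Every $f\in\cH^1$ satisfies~\eqref{eq:rad}, but the two terms in~\eqref{eq:rad} may also cancel. For instance, Theorem~\ref{thm:main} shows that~\eqref{eq:RV} holds for the non-integrable functions
\begin{equation}\label{eq:example}
\frac{\sin(\pi x^2)\cos(\pi x)}{(1+x^2)^{\beta/2}},\qquad \frac12<\beta\le1.
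\end{equation}
The next result extends~\cite[Theorem~2]{RV}, which deals with rapidly decaying sequences. Poisson summation remains the only relation between the samples.

\begin{theorem}\label{thm:iso}
Let $\mathcal V_\sigma$ be the space of admissible functions that satisfy~\eqref{eq:rad} and have $\Psi(f)\in\sq\oplus\sq$. Then $\Psi$ maps $\mathcal V_\sigma$ bijectively onto the kernel of the functional
\[L((x_n),(y_n))=\sum_{n\in\ZZ}x_{n^2}-\sum_{n\in\ZZ}y_{n^2}\]
on $\sq\oplus\sq$. For $f\in\mathcal V_\sigma$ the series~\eqref{eq:RV} also converges in $L^2$, and $\|f\|_{L^2}\ll\|\Psi(f)\|$.
\end{theorem}

One may next ask how fast $f$ has to decay for~\eqref{eq:RV} to be automatic. We answer this in terms of the moments
\[M_f(\delta)=\int_{-\infty}^{\infty}|f(x)|^2(1+x^2)^{1-\delta}dx,\qquad 0<\delta\le1/4.\]

\begin{theorem}\label{thm:test}
\textup{(i)} Let $f$ be admissible with $\Psi(f)\in\sq\oplus\sq$. Then~\eqref{eq:RV} holds for all $x$, provided that
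\begin{equation}\label{eq:test}
\int_0^{1/4}\frac{d\delta}{\delta^3M_f(\delta)}=\infty.
\end{equation}
\textup{(ii)} Conversely, let $M\colon(0,1/4]\to(0,\infty)$ be any nonincreasing function for which $\int_0^{1/4}\delta^{-3}M(\delta)^{-1}d\delta<\infty$. Then there is a nonzero even continuous integrable function $f=\ft f$ with $M_f\le M$ and $f(\sqrt n)=0$ for all $n\ge0$.
\end{theorem}

For example, $M_f(\delta)\ll\delta^{-2}\log(1/\delta)$ is sufficient, while $M_f(\delta)\ll\delta^{-2}\log^2(1/\delta)$ is not. For $f\in\cH^1$ the moments are bounded. Our last theorem explains the exponent $3/4$.

\begin{theorem}\label{thm:growth}
For all $x\in\RR$ and $N\ge1$ we have
\begin{equation}\label{eq:meansq}
\sum_{n\le N}\big(|a_n(x)|^2+|\ft a_n(x)|^2\big)\ll(1+x^2)^2\sqrt N.
\end{equation}
If $x^2\notin\ZZ$, then $\sum_{n\ge1}(|a_n(x)|+|\ft a_n(x)|)\,n^{-\alpha}$ converges for $\alpha>3/4$ and diverges for $\alpha<3/4$.
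\end{theorem}

Theorems~\ref{thm:test} and~\ref{thm:growth} give the critical value of the exponent $13$ mentioned above, and a uniqueness statement that goes past it.

\begin{corollary}\label{cor}
\textup{(i)} If $\alpha>3/2$, then~\eqref{eq:RV} holds with absolute convergence for every even continuous $f$ with $|f(x)|+|\ft f(x)|\ll(1+|x|)^{-\alpha}$. This statement is false for every $\alpha<3/2$.

\textup{(ii)} Let $f$ be even and continuous, with $f(x)=O(x^{-3/2}\sqrt{\log x})$ as $x\to\infty$. If $f(\sqrt n)=\ft f(\sqrt n)=0$ for all $n\ge0$, then $f=0$.
\end{corollary}

\textbf{Remark.} The operator in~\eqref{eq:rad} appears for two reasons: it anticommutes with $\cF$, and it almost annihilates $x^{-1/2}\sin(\pi x^2)$, whose zeros are the nodes. Condition~\eqref{eq:rad} picks out one function among all those with given samples, much as a radiation condition picks out one solution of the Helmholtz equation (see~\cite{AH}).

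The idea of playing Wirtinger's inequality for $f$ against the same inequality for $\ft f$ is due to Kulikov, Nazarov, and Sodin~\cite{KNS}, who proved uniqueness in $\cH^1$ for denser nodes. It was used at critical density in~\cite{RR} and~\cite{Lys}. We combine it with an exact formula for the Wronskian of a Fourier eigenfunction and $\sin(\pi x^2)$. The proof of~\eqref{eq:meansq} iterates the functional equation of the generating function, as in~\cite{RV}, \cite{BRS}, and~\cite{BBRSS}, and exploits cancellation at the cusp $1$. The final step in the proof of Theorem~\ref{thm:test}(i) is modeled on Liouville theorems such as Karp's~\cite{Ka}. The examples in Theorem~\ref{thm:test}(ii) come from flows on a tree, in the spirit of~\cite{Lyo}.

Section~\ref{sec:prelim} contains notation and the facts that we need from~\cite{RV}. Theorem~\ref{thm:growth} is proved in Section~\ref{sec:growth}. In Section~\ref{sec:wronskian} we establish the inequalities for the Wronskian. These lead to Theorems~\ref{thm:main} and~\ref{thm:iso} in Section~\ref{sec:main}, and to Theorem~\ref{thm:test} and Corollary~\ref{cor} in Section~\ref{sec:test}. The last section treats the example~\eqref{eq:example} and states what remains open.

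\section{Function spaces and the interpolation basis}\label{sec:prelim}
\subsection{The harmonic oscillator}
We write $\|\cdot\|$ and $\ip{\cdot,\cdot}$ for the norm and pairing of $L^2(\RR)$, and $\ip x=(1+x^2)^{1/2}$. Implied constants may depend on $\sigma$. Let $X$ and $T$ be multiplication by $x$ and by $e^{i\pi x^2}$, and put
\[D=\frac1{2\pi i}\frac{d}{dx},\qquad H=D^2-X^2,\qquad \Lambda=\big(2\pi(D^2+X^2)\big)^{1/2}.\]
Then~\eqref{eq:rad} says that $Hf\in\cH^{-1}$. By an \emph{eigenfunction} we mean an even function with $\ft f=\eps f$, where $\eps=\pm1$. Every even $f$ is the sum of the eigenfunctions $(f\pm\ft f)/2$. Since $\cF H=-H\cF$, we have
\begin{equation}\label{eq:null}
\ip{Hf,g}=0\quad\text{for eigenfunctions $f,g\in\cH^1$ with the same $\eps$.}
\end{equation}

The operator $\Lambda^2$ has eigenvalues $1,3,5,\dots$ and commutes with $\cF$. For $s\in\RR$ let $\cH^s$ be the space with norm $\|v\|_s=\|\Lambda^sv\|$; for $s=\pm1$ these are the spaces of the introduction. A polynomial of degree $k$ in $X$ and $D$ maps $\cH^s$ boundedly to $\cH^{s-k}$ (see~\cite[\S25]{Sh}). Since $T^{-1}DT=D+X$, the operators $T^{\pm1}$ are bounded on $\cH^s$. We also use the standard equivalence
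\begin{equation}\label{eq:equiv}
\|v\|_s\asymp\|\ip X^sv\|+\|\ip D^sv\|,\quad\text{uniformly for } 0\le s\le1.
\end{equation}
To check the uniformity, fix a real $\varphi\in C_c^\infty(-1/5,1/5)$ with $\varphi(0)=1$. The bound $\gg$ follows by interpolation. For a positive operator $P$ and $0<s<1$ we have $\|P^sv\|^2=c_s\int_0^\infty r^{2s-1}K_P(r)\,dr$, where $c_s$ does not depend on $P$ and
\[K_P(r)=\min_u\big(\|v-u\|^2+r^{-2}\|Pu\|^2\big)=\|P(P^2+r^2)^{-1/2}v\|^2.\]
Taking $u=\varphi(X/r)\varphi(D/r)v$ for $r\ge1$ and $u=0$ for $r<1$ gives $K_\Lambda\ll K_{\ip X}+K_{\ip D}$, and hence the bound $\ll$.

We will regularize by means of the resolvents $J_r=(1+r^{-2}\Lambda^2)^{-1}$, $r>0$. We have $[H,J_r]=-r^{-2}J_r[H,\Lambda^2]J_r$, and $[H,\Lambda^2]$ is a multiple of $XD+DX$. The map $r^{-2}J_r$ has norm at most $1$ from $\cH^s$ to $\cH^{s+2}$, and at most $\min(1,1/r)$ from $\cH^s$ to $\cH^{s+1}$. Therefore
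\begin{equation}\label{eq:comm}
\begin{gathered}
\|[H,J_r]v\|\ll\|J_rv\|,\qquad \|J_r^{-3/8}[H,J_r]v\|\ll\|v\|,\\
\|[H,J_r]v\|_{-1}\ll\min(r^2,r^{-1})\|v\|.
\end{gathered}
\end{equation}

\subsection{Values at the nodes}
For $n\ge1$ and $r\ge1$ put $\varphi_{n,r}(x)=\varphi((r+\sqrt n)(|x|-\sqrt n))$. For fixed $r$ these functions have disjoint supports, and $\varphi_{n,r}(\sqrt m)=\delta_{n,m}$. Direct computation for $s=0,2$ and interpolation give
\begin{equation}\label{eq:bump}
\Big\|\sum_{n\ge1}c_n\varphi_{n,r}\Big\|_s^2\ll\sum_{n\ge1}(r+\sqrt n)^{2s-1}|c_n|^2,\qquad0\le s\le2.
\end{equation}

\begin{lemma}\label{lem:trace}
\textup{(i)} Let $s\in\{3/4,1\}$ and $r\ge1$. Let $I$ run over non-overlapping intervals such that $|I|\asymp(r+|x|)^{-1}$ for $x\in I$. Then
\[\sum_I|I|^{1-2s}\sup_I|v|^2\ll r^{2s}\|J_r^{-s/2}v\|^2.\]
\textup{(ii)} For even continuous $v\in L^2$ we have, uniformly for $3/4\le s\le1$,
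\[\|v\|_s^2\ll\|\ip D^sv\|^2+\sum_{n\ge0}(1+n)^{1/2}|v(\sqrt n)|^2.\]
\end{lemma}
\begin{proof}
By Sobolev's inequality and scaling, $|I|^{1-2s}(\operatorname{osc}_Iv)^2$ is bounded by a constant times $\int_I|v'|^2$ if $s=1$, and times $\iint_{I\times I}|v(a)-v(b)|^2|a-b|^{-5/2}da\,db$ if $s=3/4$. Hence
\begin{equation}\label{eq:osc}
\sum_I|I|^{1-2s}(\operatorname{osc}_Iv)^2\ll\|\ip D^sv\|^2.
\end{equation}
Since $\sum_I|I|^{1-2s}\inf_I|v|^2\ll\int(r+|x|)^{2s}|v|^2$, this proves~(i). For~(ii), let $\Pi v$ be the step function equal to $v(\sqrt n)$ for $\sqrt n\le|x|<\sqrt{n+1}$. Then~\eqref{eq:osc} gives $\|\ip X^s(v-\Pi v)\|\ll\|\ip D^sv\|$ for $s=3/4$ and $s=1$, and so for all intermediate $s$ by interpolation. The sum in~(ii) is comparable to $\|\ip X\Pi v\|^2$, and we conclude by~\eqref{eq:equiv}.
\end{proof}

\subsection{The interpolation basis}
Everything in this subsection is from~\cite{RV} (Propositions~1 and~2, Lemma~4, and Sections~1 and~8 there). The functions $b_n^\eps=a_n+\eps\ft a_n$ are real Schwartz eigenfunctions, and $b_n^\eps(\sqrt m)=\delta_{n,m}$ for $m\ge1$, $n\ge0$. For an eigenfunction, \eqref{eq:RV} reads $f(x)=\sum_nb_n^\eps(x)f(\sqrt n)$. At the origin we have $a_0(0)=\ft a_0(0)=1/2$ and $\ft a_{n^2}(0)=-a_{n^2}(0)=1$ for $n\ge1$, and the remaining values are $0$.

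For fixed $x$ the series $F_\eps(\tau)=\sum_{n\ge0}b_n^\eps(x)e^{i\pi n\tau}$ converges in the upper half-plane $\HH$ and satisfies
\begin{equation}\label{eq:feq}
F_\eps(\tau)+\eps(-i\tau)^{-1/2}F_\eps(-1/\tau)=\phi(\tau):=e^{i\pi x^2\tau}+\eps(-i\tau)^{-1/2}e^{-i\pi x^2/\tau}.
\end{equation}
The theta group $\Gamma_\theta$ is generated by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$. On its closed fundamental domain $\mathcal D=\{\tau\in\HH\colon|\tau|\ge1,\ |\Re\tau|\le1\}$ we have, uniformly in $x$,
\begin{equation}\label{eq:funddom}
|F_\eps(\tau)|\ll1+(\Im\tau)^{-1/2}.
\end{equation}
Finally, let $\theta(\tau)=\sum_{m\in\ZZ}e^{i\pi m^2\tau}=(-i\tau)^{-1/2}\theta(-1/\tau)$. For $x\ne0$,
\begin{equation}\label{eq:b0}
b_0^+(x)=\sin(\pi x^2)\int_0^\infty\theta^3(1+it)e^{-\pi x^2t}dt,
\end{equation}
and the integrand is positive.

\section{Growth estimate}\label{sec:growth}
In this section we prove Theorem~\ref{thm:growth}. Given $\tau\in\HH$ with $y=\Im\tau$, we move it to $\mathcal D$ by the usual algorithm. Let $\tau_0\equiv\tau$, and as long as $|\tau_j|<1$ let $\tau_{j+1}\equiv-1/\tau_j$ modulo $2$, always with real part in $[-1,1]$. The process stops at some $\tau_l\in\mathcal D$. Put
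\[y_j=\Im\tau_j,\qquad c_0=1,\qquad c_{j+1}=-\eps(-i\tau_j)^{-1/2}c_j.\]
Then $y_j$ increases and $|c_j|=(y_j/y)^{1/4}$.

\begin{lemma}\label{lem:reduce}
We have $F_\eps(\tau)=c_lF_\eps(\tau_l)+O\big(y^{-1/4}(1+x^2+y_l^{1/4}e^{-\pi x^2y_l})\big)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:feq}, $F_\eps(\tau)-c_lF_\eps(\tau_l)=\sum_{j<l}c_j\phi(\tau_j)$. The term $j=l-1$ has modulus at most $y^{-1/4}(1+y_l^{1/4}e^{-\pi x^2y_l})$. For $j\le l-2$ we have $\tau_j=1/(2m_j-\tau_{j+1})$ with $|\tau_{j+1}|<1$ and an integer $m_j\ne0$. Thus $\Re\tau_j$ has the sign of $m_j$, and $|\tau_j|<1/3$ if $|m_j|\ge2$.

Split $\{0,\dots,l-2\}$ into blocks of three kinds: single indices with $|m_j|\ge2$, maximal runs with $m_j=1$, and maximal runs with $m_j=-1$. If a block other than the last ends at $k$, then the preceding remarks give $|\tau_k|<3/5$, so that $y_{k+1}>2y_k$. Since $y_{k+1}<1$, the sum of $|c_{k+1}|$ over the ends $k$ of all blocks is $O(y^{-1/4})$. It remains to show that the block ending at $k$ contributes $O((1+x^2)|c_{k+1}|)$.

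This is clear for a single index. Consider a run with $m_j=1$; the case $m_j=-1$ is symmetric. The numbers $w_j=1/(1-\tau_j)$ satisfy $w_j=w_{j+1}+1$ and $\tau_j=w_{j+1}/w_j$. With $w=w_{k+1}$ we have $\Re w>1/2$, and hence
\[|w_j|\gg|w|+k-j,\qquad |c_j|=|c_{k+1}|\,|w/w_j|^{1/2}.\]
The points $\tau_j$ lie in the half-disk with diameter $[1/3,1]$, where $|\phi'|\ll1+x^2$. So
\[\phi(\tau_j)=\phi(1)+O\big((1+x^2)/|w_j|\big),\qquad c_j-c_{j+1}=c_j\big(1+\eps e^{i\pi/4}+O(1/|w_j|)\big).\]
Since $1+\eps e^{i\pi/4}\ne0$, it follows that
\[c_j\phi(\tau_j)=\frac{\phi(1)}{1+\eps e^{i\pi/4}}(c_j-c_{j+1})+O\Big((1+x^2)|c_{k+1}|\frac{|w|^{1/2}}{(|w|+k-j)^{3/2}}\Big).\]
The main terms telescope, and the errors add up to $O((1+x^2)|c_{k+1}|)$.
\end{proof}

For the lower bound we use a theorem of Heath-Brown~\cite[Theorem~2]{HB}. For fixed $\eta>0$ and fixed $\Re s\in[1/2,1]$ it gives
\begin{equation}\label{eq:HB}
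\sum_\chi|L(s,\chi)|^4\ll\big(Q(1+|s|)\big)^{1+\eta},
\end{equation}
where $\chi$ runs over the nontrivial real primitive characters of conductor at most $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $Y(\tau)=\max_{\gamma\in\SL_2(\ZZ)}\Im\gamma\tau$, so that $y_l\le Y(\tau)$. If $y_l\le1$, then $\tau_l$ is within $\sqrt2\,y_l$ of $\pm1$, and so $Y(\tau)\ge1/(2y_l)$. Lemma~\ref{lem:reduce} and~\eqref{eq:funddom} therefore give
\[|F_\eps(\tau)|^2\ll(1+x^2)^2y^{-1/2}Y(\tau)^{1/2}.\]
Let $y\le1\le V$. If $Y(t+iy)>V$, then $|ct+d|<\sqrt{y/V}$ for some integers $d$ and $1\le c<(yV)^{-1/2}$. The set of such $t\in[0,2]$ has measure at most $4/V$. Hence $\int_0^2Y(t+iy)^{1/2}dt\ll1$, and Parseval's identity with $y=1/N$ proves~\eqref{eq:meansq}. Convergence for $\alpha>3/4$ follows by the Cauchy--Schwarz inequality.

Now fix $x$ with $x^2\notin\ZZ$, let the constants depend on $x$, and write $b_n=b_n^+(x)$. By~\eqref{eq:b0}, $b_0\ne0$. For $\eps=1$ we have $\theta(\tau)=(-1)^lc_l\theta(\tau_l)$, and $F_+(\tau_l)=b_0\theta(\tau_l)+O(e^{-\pi y_l})$ if $y_l\ge1$. Let $\tau=a/q+iy$, where $(a,q)=1$, $a+q$ is odd, and $q^2y<1$. An element of $\Gamma_\theta$ with bottom row $(q,-a)$ takes $\tau$ to a point of height $1/(q^2y)>1$, which must be a translate of $\tau_l$. So the matrix taking $\tau$ to $\tau_l$ has lower left entry $\pm q$. This matrix is congruent to $\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)^l$ modulo $2$, whence $l\equiv q\pmod 2$. Lemma~\ref{lem:reduce} now gives
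\begin{equation}\label{eq:cusp}
F_+(a/q+iy)=(-1)^qb_0\,\theta(a/q+iy)+O(y^{-1/4}).
\end{equation}

Let $\iota(n)=\frac12-\frac{1-i}4i^n-\frac{1+i}4(-i)^n$. This is the indicator function of $n\equiv2,3\pmod4$, so it vanishes on squares. Let $c<\sqrt N/2$ be odd and squarefree. By the evaluation of Gauss sums, the Jacobi symbol $(\frac nc)$ is a combination of the functions $e^{2\pi ian/c}$, $(a,c)=1$, with coefficients of modulus $c^{-1/2}$. We apply~\eqref{eq:cusp} with $y=1/N$ at the points $2a/c$, where the sign is $-$, and at $2a/c\pm1/2$, where it is $+$. The effect of the sign is to replace $\iota$ by $\iota-1$, so
\begin{equation}\label{eq:twist}
\sum_{n}\iota(n)\Big(\frac nc\Big)b_ne^{-\pi n/N}=-b_0\sum_{(m,c)=1}e^{-\pi m^2/N}+O(c^{1/2}N^{1/4}).
\end{equation}
The sum over $m$ is $\gg\sqrt N\prod_{p\mid c}(1-1/p)$. Fix a nonzero $w\in C_c^\infty(1/2,1)$ with $w\ge0$, let $P=\kappa\sqrt N$ with a small constant $\kappa>0$, and put
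\[S(n)=\sum_{c\text{ odd, squarefree}}w(c/P)\Big(\frac nc\Big).\]
When we sum~\eqref{eq:twist} with weights $w(c/P)$, the main term has size $\gg P\sqrt N$ and the error is $O(\sqrt\kappa\,P\sqrt N)$. Hence, for a suitable $\kappa$ and all large $N$,
\begin{equation}\label{eq:corr}
\sum_n\iota(n)|b_n||S(n)|e^{-\pi n/N}\gg N.
\end{equation}

If $\iota(n)=1$, write $n=dm^2$ with $d>1$ squarefree, and let $\chi=(\frac{4d}{\cdot})$, a primitive character. The Dirichlet series attached to $S(n)$ is
\[\prod_{p\nmid2n}(1+\chi(p)p^{-s})=L(s,\chi)\prod_{p\mid2n}(1-\chi(p)p^{-s})\prod_{p\nmid2n}(1-p^{-2s}),\]
which is $O(n^\eta|L(s,\chi)|)$ for $\Re s\ge1/2+\eta$. We apply Mellin inversion on the line $\Re s=1/2+\eta$, H\"older's inequality, and~\eqref{eq:HB} for each $m$. This gives $\sum_{n\le Q}\iota(n)|S(n)|^4\ll Q^{1+5\eta}P^{2+4\eta}$ for all $Q\ge1$. By H\"older's inequality and~\eqref{eq:meansq}, the left-hand side of~\eqref{eq:corr} is therefore
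\[\ll\Big(\sum_n|b_n|e^{-\pi n/N}\Big)^{1/2}N^{1/8}N^{1/2+2\eta}.\]
Thus $\sum_n|b_n|e^{-\pi n/N}\gg N^{3/4-4\eta}$ for every small $\eta>0$. If $\sum|b_n|n^{-\alpha}$ converges with $\alpha\ge0$, then the same sum is $O(N^\alpha)$, so $\alpha\ge3/4$.
\end{proof}

\section{The Wronskian}\label{sec:wronskian}
Put $A=D-X$ and $B=D+X$, and define
\[Wv=TAv-T^{-1}Bv=\frac1\pi\big(\sin(\pi x^2)\,v'-2\pi x\cos(\pi x^2)\,v\big).\]
Up to a constant, this is the Wronskian of $\sin(\pi x^2)$ and $v$. It first appears as a remainder in Wirtinger's inequality.

\begin{lemma}\label{lem:wirt}
If $v\in\cH^1$ is even and $v(\sqrt n)=0$ for all $n\ge1$, then
\begin{equation}\label{eq:wirt}
\|Wv\|^2\le8\ip{Hv,v}+32\|\ip X^{-1}v\|^2.
\end{equation}
If $u\in\cH^1$ is an eigenfunction and an even $g\in\cH^1$ agrees with $u$ at $\sqrt n$ for all $n\ge1$, then
\begin{equation}\label{eq:wirt2}
\|Wu\|^2\ll|\ip{Hu,g}|+\|g\|_1^2+\|\ip X^{-1}u\|^2.
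\end{equation}
\end{lemma}
\begin{proof}
Put $E=|v'|^2-4\pi^2x^2|v|^2$, so that $\int_\RR E=4\pi^2\ip{Hv,v}$. The function $\psi=x^{-1/2}\sin(\pi x^2)$ satisfies $\psi''=(\frac34x^{-2}-4\pi^2x^2)\psi$. On $I=[\sqrt n,\sqrt{n+1}]$ with $n\ge1$, integration by parts gives
\[\int_I\Big|v'-\frac{\psi'}{\psi}v\Big|^2=\int_I\Big(E+\frac{3|v|^2}{4x^2}\Big).\]
There are no boundary terms, since $|v(x)|^2=o(\operatorname{dist}(x,\partial I))$. We have $\pi Wv=\sin(\pi x^2)(v'-v\psi'/\psi-v/(2x))$, and so $\pi^2\int_I|Wv|^2\le2\int_I(E+x^{-2}|v|^2)$. On $[0,1]$ we have the pointwise bound $\pi^2|Wv|^2\le2E+16\pi^2|v|^2$. Adding these proves~\eqref{eq:wirt}. For~\eqref{eq:wirt2}, take $v=u-g$ and use~\eqref{eq:null}.
\end{proof}

The next lemma makes no assumption on the values at the nodes.

\begin{lemma}\label{lem:chain}
Every eigenfunction $u\in\cH^1$ satisfies
\begin{align}
\|Hu\|_{-1}^2&\ll\|Wu\|\,\|u\|_1+\|u\|_{-1}^2,\label{eq:chain1}\\
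\|u\|&\ll\|Wu\|+\|Hu\|_{-1}+\|u\|_{-1}.\label{eq:chain2}
\end{align}
\end{lemma}
\begin{proof}
Let $h=TAu$, which is an odd function. Since $\cF A=B\cF$, we have $T^{-1}Bu=\eps T^{-1}\cF T^{-1}h$. The operator $T^{-1}\cF T^{-1}$ has kernel $e^{-i\pi(x+y)^2}$, so on odd functions it is convolution with $-e^{-i\pi x^2}$. Therefore
\begin{equation}\label{eq:mult}
\ft{Wu}=p\,\ft h,\qquad p(\xi)=1+\eps e^{i\pi(\xi^2-1/4)}.
\end{equation}
Moreover, $DT=TB$ and $BA=H-\frac1{2\pi i}$, so that
\begin{equation}\label{eq:Dh}
T^{-1}Dh=Hu-\tfrac1{2\pi i}u.
\end{equation}

Let $\eta>0$ and $I_n=\{\xi\colon n\le\xi^2\le n+1\}$. The substitution $t=\xi^2$ gives $\int_{I_n}\xi^2(|p|^2+\eta^2)^{-1}d\xi\ll\sqrt{n+1}/\eta$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:trace}(i) with $r=s=1$, every Schwartz function $v$ satisfies
\[\Big|\int\xi\,\ft h\,v\Big|^2\le\int|\ft h|^2(|p|^2+\eta^2)\int\frac{\xi^2|v|^2}{|p|^2+\eta^2}\ll\big(\eta^{-1}\|Wu\|^2+\eta\|h\|^2\big)\|v\|_1^2.\]
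Optimizing in $\eta$ we get $\|Dh\|_{-1}^2\ll\|Wu\|\,\|h\|$. Together with~\eqref{eq:Dh} this proves~\eqref{eq:chain1}.

For~\eqref{eq:chain2}, let $Z$ be the set of real zeros of $p$. Then $|\zeta|\ge1/2$ for $\zeta\in Z$, the gaps of $Z$ next to $\zeta$ are comparable to $1/|\zeta|$, and $|p(\xi)|\gg\operatorname{dist}(\xi,Z)$. Put
\[v_1(\xi)=\sum_{\zeta\in Z}v(\zeta)\,\varphi\big((1+|\zeta|)(\xi-\zeta)\big).\]
The terms have disjoint supports, which stay away from $0$. Lemma~\ref{lem:trace}(i) gives $\|v_1\|_1+\|v_1/\xi\|_1\ll\|v\|_1$. The function $v-v_1$ vanishes on $Z$, so $\|(v-v_1)/p\|\ll\|v\|_1$ by Hardy's inequality. Writing $\ft h\,v=p\ft h\cdot(v-v_1)/p+\xi\ft h\cdot v_1/\xi$, we obtain
\[\|h\|_{-1}\ll\|Wu\|+\|Dh\|_{-1}.\]
Finally, $\Lambda^2=\pi(A^2+B^2)$ and $\|Bu\|_{-1}=\|Au\|_{-1}\ll\|h\|_{-1}$. Hence $\|u\|=\|\Lambda^2u\|_{-2}\ll\|h\|_{-1}$, and~\eqref{eq:chain2} follows from~\eqref{eq:Dh}.
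\end{proof}

We also need to move functions of $\Lambda$ through $W$. If $\Lambda$ is replaced by $\sqrt2\Lambda$ in the process, then the error is controlled by $Hf$.

\begin{lemma}\label{lem:comm}
Let $f\in L^2$, $r\ge1$, and $0<\delta\le1/2$. With absolute constants,
\begin{align}
\|WJ_rf-J_{r/\sqrt2}Wf\|&\ll r^{-1}(\|J_rHf\|+\|f\|),\label{eq:c1}\\
\|W\Lambda^{-\delta}f-(\sqrt2\Lambda)^{-\delta}Wf\|&\ll\delta\,(\|Hf\|_{-1-\delta}+\|f\|),\label{eq:c2}\\
\|H\Lambda^{-\delta}f-\Lambda^{-\delta}Hf\|_{-1}&\ll\|f\|.\label{eq:c3}
\end{align}
\end{lemma}
\begin{proof}
Let $C=2\Lambda^2W-W\Lambda^2$. We have $T^{-1}\Lambda^2T=2\pi(B^2+X^2)$, $T\Lambda^2T^{-1}=2\pi(A^2+X^2)$, and $2X=B-A$. Since $[A,B]$ is a scalar, this gives
\[C=2\pi T\big((2B-A)H+L_1\big)-2\pi T^{-1}\big((2A-B)H+L_2\big),\]
where $L_1$ and $L_2$ are linear in $X$ and $D$. Thus $\|Cv\|_{-1}\ll\|Hv\|+\|v\|$, and by~\eqref{eq:comm}
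\[\|CJ_rf\|_{-1}\ll\|J_rHf\|+\|J_rf\|\quad\text{for all }r>0.\]
Now $WJ_r-J_{r/\sqrt2}W=r^{-2}J_{r/\sqrt2}\,CJ_r$ and $\|J_{r/\sqrt2}v\|\ll r\|v\|_{-1}$. This proves~\eqref{eq:c1}.

Next, $\Lambda^{-\delta}=\frac2\pi\sin(\frac{\pi\delta}2)\int_0^\infty r^{-\delta}J_r\,dr/r$, and the same integral with $J_{r/\sqrt2}$ represents $(\sqrt2\Lambda)^{-\delta}$. So~\eqref{eq:c3} follows from~\eqref{eq:comm}. The pairing of the difference in~\eqref{eq:c2} with a Schwartz function $v$ is at most
\[\delta\Big(\int_0^\infty r^{-2-2\delta}\|CJ_rf\|_{-1}^2\dr\Big)^{1/2}\Big(\int_0^\infty r^{-2}\|J_{r/\sqrt2}v\|_1^2\dr\Big)^{1/2}.\]
We expand in eigenvectors of $\Lambda$. The first integral is then $O(\|Hf\|_{-1-\delta}^2+\|f\|^2)$, and the second is $O(\|v\|^2)$.
\end{proof}

\section{Proof of the main results}\label{sec:main}
Let $f$ be an admissible eigenfunction and $r\ge1$. Put
\[f_r=J_rf,\qquad\chi_r(x)=\frac{r^2}{r^2+4\pi x^2},\qquad R_r=2\pi r^{-2}\chi_rHf_r.\]
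Then $f_r\in\cH^2$ is an eigenfunction. Since $\Lambda^2=2\pi H+4\pi X^2$, the equation $f=(1+r^{-2}\Lambda^2)f_r$ becomes
\begin{equation}\label{eq:split}
\chi_rf=f_r+R_r.
\end{equation}
In particular, $Hf_r$ is continuous. We measure the remainder by
\[m(r)=r^{-1}\big(\|J_r^{5/8}Hf\|+\|f\|\big),\]
which is finite when $Hf\in\cH^{-5/4}$.

\begin{proposition}\label{prop:flux}
If $Hf\in\cH^{-5/4}$, then
\begin{equation}\label{eq:Rnodes}
\sum_{n\ge0}(r+\sqrt n)^{9/2}|R_r(\sqrt n)|^2\ll r^{7/2}m(r)^2.
\end{equation}
For every $x$ the series below converges absolutely, and
\begin{equation}\label{eq:flux}
\Big|\chi_r(x)f(x)-\sum_{n\ge0}b_n^\eps(x)\chi_r(\sqrt n)f(\sqrt n)\Big|\ll_x m(r).
\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{eq:comm} we have $\|J_r^{-3/8}Hf_r\|\ll rm(r)$. Lemma~\ref{lem:trace}(i) with $s=3/4$ and $v=Hf_r$ gives~\eqref{eq:Rnodes}. Applied to a single interval, it also gives $|R_r(x)|\ll m(r)$.

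The interpolation formula holds for eigenfunctions in $\cH^2$. Indeed, Lemma~\ref{lem:trace}(i) applied to $\ip Xv$ gives $\sum(1+n)^{3/2}|v(\sqrt n)|^2\ll\|v\|_2^2$. By~\eqref{eq:meansq} both sides of the formula are then continuous on $\cH^2$, and Schwartz eigenfunctions are dense. So by~\eqref{eq:split} the left-hand side of~\eqref{eq:flux} equals $|R_r(x)-\sum_nb_n^\eps(x)R_r(\sqrt n)|$. Since~\eqref{eq:meansq} gives $\sum_n|b_n^\eps(x)|^2(r+\sqrt n)^{-9/2}\ll_xr^{-7/2}$, the Cauchy--Schwarz inequality and~\eqref{eq:Rnodes} complete the proof.
\end{proof}

The necessity of~\eqref{eq:rad} comes from the following a priori estimate.

\begin{proposition}\label{prop:apriori}
Let $f$ be a Schwartz eigenfunction, and let $\rho$ be the norm of $(f(\sqrt n))_{n\ge0}$ in $\sq$. Then $\|f\|+\|Hf\|_{\sigma-1}\ll\rho$.
\end{proposition}
\begin{proof}
We may assume that $f$ is real. Put $e=\|\ip X^{\sigma-1}f\|$; by~\eqref{eq:equiv} and duality, $\|f\|_{\sigma-1}\ll e$. Let
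\[\omega(x)=\int_2^\infty r^{2\sigma}(1-\chi_r(x))\dr,\]
so that $|\omega^{(k)}(x)|\ll\ip x^{2\sigma-k}$ for $k\le2$. We estimate $-\ip{Hf,\omega f}$ from both sides.

For the lower bound let $r\ge2$ and $z=Hf_r$. By~\eqref{eq:split} and~\eqref{eq:null},
\[-\ip{Hf,(1-\chi_r)f}=\ip{Hf,R_r}=2\pi r^{-2}\ip{Hf,\chi_rz}.\]
Here $Hf=(1+r^{-2}\Lambda^2)z+r^{-2}[H,\Lambda^2]f_r$. Integration by parts and $|\chi_r''|\le8\pi r^{-2}$ give
\[\ip{(1+r^{-2}\Lambda^2)z,\chi_rz}\ge\int\Big(\Big(1+\frac{2\pi x^2}{r^2}\Big)\chi_r-\frac{\chi_r''}{4\pi r^2}\Big)z^2\ge\frac38\|z\|^2.\]
Since $|x\chi_r|\ll r$, we have $\|r^{-2}\chi_r[H,\Lambda^2]f_r\|\ll r^{-1}\|f_r\|_1\le\|J_r^{1/2}f\|$. By~\eqref{eq:comm} we also have $\|z-J_rHf\|\ll\|J_r^{1/2}f\|$. So there are constants $c,C>0$ with
\[-\ip{Hf,(1-\chi_r)f}\ge r^{-2}\big(c\|J_rHf\|^2-C\|J_r^{1/2}f\|^2\big).\]
For $\lambda\ge1$ and $k=1,2$ we have $\int_2^\infty r^{2\sigma-3}(1+\lambda^2/r^2)^{-k}dr\asymp\lambda^{2\sigma-2}$. Hence, with new constants,
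\begin{equation}\label{eq:lower}
-\ip{Hf,\omega f}\ge c\|Hf\|_{\sigma-1}^2-Ce^2.
\end{equation}

For the upper bound let $g=\sum_{n\ge1}f(\sqrt n)\varphi_{n,1}$ and $v=f-g$. The estimate~\eqref{eq:bump} holds equally for the functions $n^{-\sigma}\omega\varphi_{n,1}$. Therefore
\[\|g\|_{1+\sigma}\ll\rho,\qquad\|\omega g\|_{1-\sigma}\ll\rho,\qquad\|[\omega,H]g\|\ll\|g\|_1\ll\rho.\]
The Lipschitz function $\zeta=(1-\chi_r)^{1/2}$ satisfies $(\zeta')^2+\zeta^2\ip x^{-2}\ll(r^2+x^2)^{-1}$, and
\[\ip{H(\zeta v),\zeta v}=\ip{Hv,\zeta^2v}+\frac1{4\pi^2}\|\zeta'v\|^2.\]
Applying~\eqref{eq:wirt} to $\zeta v$, we get $\ip{Hv,(1-\chi_r)v}\ge-C\int v^2(r^2+x^2)^{-1}$. Integration in $r$ gives $\ip{Hv,\omega v}\ge-C(e^2+\rho^2)$. On the other hand,
\[\ip{Hv,\omega v}=\ip{Hf,\omega f}-2\ip{Hf,\omega g}-\ip{f,[\omega,H]g}+\ip{Hg,\omega g}.\]
Comparing with~\eqref{eq:lower}, we find that
\[\|Hf\|_{\sigma-1}^2\ll\rho\,(\|Hf\|_{\sigma-1}+\|f\|+\rho)+e^2.\]

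By~\eqref{eq:wirt2}, $\|Wf\|^2$ obeys the same bound, and then so does $\|f\|^2$ by~\eqref{eq:chain2}. Thus $\|f\|+\|Hf\|_{\sigma-1}\ll\rho+e$. Finally, \eqref{eq:RV} and~\eqref{eq:meansq} give $|f(x)|\ll(1+x^2)\rho$. So for every $x_0\ge1$ we have $e\le x_0^{\sigma-1}\|f\|+O_{x_0}(\rho)$, and it suffices to take $x_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ is admissible and satisfies~\eqref{eq:rad}. Then the same is true of both eigenfunctions $(f\pm\ft f)/2$. For each of them $m(r)\to0$ as $r\to\infty$ by dominated convergence, because $r^{-1}(1+\lambda^2/r^2)^{-5/8}\le(r^2+\lambda^2)^{-1/2}$. Adding the two instances of~\eqref{eq:flux}, we obtain
\[f(x)=\lim_{r\to\infty}\sum_{n\ge0}\chi_r(\sqrt n)\big(a_n(x)f(\sqrt n)+\ft a_n(x)\ft f(\sqrt n)\big).\]
This gives~\eqref{eq:RV} wherever its right-hand side converges absolutely.

Now let $(c_n)\in\sq$. By~\eqref{eq:meansq} the series $\sum c_nb_n^\eps$ converges absolutely and locally uniformly. The Schwartz eigenfunction $\sum_{N<n\le N'}c_nb_n^\eps$ takes the value $c_n$ at $\sqrt n$ for $N<n\le N'$ and vanishes at the other nonzero nodes. Its value at $0$ tends to $0$ as $N\to\infty$. By Proposition~\ref{prop:apriori}, the partial sums form a Cauchy sequence for the norm $\|v\|+\|Hv\|_{-1}$. It follows that for any $(x_n),(y_n)\in\sq$ the series
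\begin{equation}\label{eq:synth}
\Phi=\sum_{n\ge0}(x_na_n+y_n\ft a_n)=\frac12\sum_{\eps}\sum_{n\ge0}(x_n+\eps y_n)b_n^\eps
\end{equation}
converges absolutely, locally uniformly, and in $L^2$, and that
\begin{equation}\label{eq:stable}
\|\Phi\|+\|H\Phi\|_{-1}\ll\|(x_n)\|_{\sq}+\|(y_n)\|_{\sq}.
\end{equation}
If $\Psi(f)\in\sq\oplus\sq$ and~\eqref{eq:RV} holds for all $x$, then $f$ is such a sum, so it satisfies~\eqref{eq:rad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The function $\Phi$ in~\eqref{eq:synth} is admissible, since $\ft\Phi$ is given by the same series with $x_n$ and $y_n$ interchanged. It satisfies $\Phi(\sqrt n)=x_n$ and $\ft\Phi(\sqrt n)=y_n$ for $n\ge1$, while
\[\Phi(0)=x_0-\tfrac12L((x_n),(y_n)),\qquad\ft\Phi(0)=y_0+\tfrac12L((x_n),(y_n)).\]
Hence $\Psi(\mathcal V_\sigma)\supset\ker L$. By Theorem~\ref{thm:main}, each $f\in\mathcal V_\sigma$ equals the function $\Phi$ built from $\Psi(f)$. So $\Psi$ is injective and $L(\Psi(f))=0$. The norm estimate is~\eqref{eq:stable}.
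\end{proof}

\section{The integral test}\label{sec:test}
\begin{proof}[Proof of Theorem~\ref{thm:test}\textup{(i)}]
Suppose that~\eqref{eq:test} holds and that~\eqref{eq:RV} fails at some $x$. Constants may now depend on $f$ and $x$. Since $M_f$ is nonincreasing and bounded away from zero, \eqref{eq:test} forces $M_f(\delta)<\infty$ for all $\delta$. Lemma~\ref{lem:trace}(ii) applied to $\ft f$ gives $\|f\|_{1-\delta}^2\ll M_f(\delta)$. The formula fails at $x$ for one of the eigenfunctions $u=(f\pm\ft f)/2$, and
\[\Omega(\delta):=\|u\|_{1-\delta}^2\ll M_f(\delta).\]
We use the notation of Section~\ref{sec:main} for $u$. By~\eqref{eq:flux}, $m(r)\gg1$ for all large $r$.

Our first goal is to bound the Wronskian by $m(r)$. Put
\[g_1=\sum_{n\ge1}\chi_r(\sqrt n)u(\sqrt n)\varphi_{n,1},\qquad g_2=\sum_{n\ge1}R_r(\sqrt n)\varphi_{n,r}.\]
By~\eqref{eq:split}, $g_1-g_2$ agrees with $u_r$ at the nonzero nodes. From~\eqref{eq:bump} and~\eqref{eq:Rnodes} we get $\|g_1\|_{1+\sigma}\ll1$ and $\|g_2\|_1+r\|g_2\|\ll m(r)$. Also $\|Hu_r\|_{-1-\sigma}\ll\|u\|_{1-\sigma}\ll1$ and $\|Hu_r\|\ll rm(r)$. So~\eqref{eq:wirt2} gives $\|Wu_r\|\ll m(r)$ for large $r$. By~\eqref{eq:c1} we then have, for large $r$,
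\begin{equation}\label{eq:cacc}
1+\|J_{r/\sqrt2}Wu\|^2\ll m(r)^2\ll r^{-2}\|J_r^{5/8}Hu\|^2.
\end{equation}

For small $\delta>0$ consider the finite quantities
\[U(\delta)=1+\|(\sqrt2\Lambda)^{-\delta}Wu\|^2,\quad I=\|\Lambda^{-\delta}Hu\|_{-1}^2,\quad I'=\|(\Lambda^{-\delta}-\Lambda^{-2\delta})Hu\|_{-1}^2.\]
We multiply~\eqref{eq:cacc} by $\delta r^{-2\delta-1}$ and integrate over $r\ge e^{1/\delta}$. For $\lambda\ge1$ we have
\begin{gather*}
\delta\int_{e^{1/\delta}}^\infty\frac{r^{-2\delta}}{(1+2\lambda^2/r^2)^{2}}\dr\gg\lambda^{-2\delta},\\
\int_{e^{1/\delta}}^\infty\frac{r^{-2-2\delta}}{(1+\lambda^2/r^2)^{5/4}}\dr\ll\min(\lambda^{-2-2\delta},e^{-2/\delta})\ll\lambda^{-2}(\lambda^{-\delta}-\lambda^{-2\delta})^2+\lambda^{-4}.
\end{gather*}
In the last step one treats $\lambda\ge e^{1/(2\delta)}$ and $\lambda<e^{1/(2\delta)}$ separately. Hence $U(\delta)\ll\delta(I'+1)$, and for small $\delta$
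\begin{equation}\label{eq:UI}
1\le U(\delta)\ll\delta I'\le\delta I.
\end{equation}
In particular, $I$ and $I'$ tend to infinity as $\delta\to0$, so they absorb the bounded error terms in~\eqref{eq:chain1}, \eqref{eq:c2}, and~\eqref{eq:c3}.

We now apply~\eqref{eq:chain1} twice. For the eigenfunction $\Lambda^{-\delta}u$, Lemma~\ref{lem:comm} and~\eqref{eq:UI} give
\[I^2\ll(U(\delta)+\delta^2I)\,\Omega(\delta)\ll\delta I\,\Omega(\delta),\]
so that $I\ll\delta\,\Omega(\delta)$. For the eigenfunction $(\Lambda^{-\delta}-\Lambda^{-2\delta})u$ we use in addition the inequality $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$. This gives
\[\delta^{-2}U(\delta)^2\ll(I')^2\ll\big(U(\delta)-U(2\delta)+\delta^2I\big)\,\Omega(\delta).\]
Put $t(\delta)=\delta^{-2}\Omega(\delta)^{-1}$. The last two estimates imply $t(\delta)U(\delta)^2\ll U(\delta)-U(2\delta)+\delta/t(\delta)$. Since $U(\delta)\ge U(2\delta)\ge1$, we conclude that
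\[t(\delta)\ll\frac1{U(2\delta)}-\frac1{U(\delta)}+\sqrt\delta.\]
The right-hand side is summable over $\delta=2^{-j}$. Hence $\sum_j4^j/M_f(2^{-j})<\infty$. As $M_f$ is nonincreasing, this contradicts~\eqref{eq:test}.
\end{proof}

For the converse we distribute a unit mass over the tree of even continued fractions. A \emph{word} $\mathbf m$ is a finite sequence of nonzero integers. Define rational numbers by $t_\varnothing=0$ and $t_{\mathbf mk}=-1/(t_{\mathbf m}+2k)$. They lie in $(-1,1)$, and distinct words give distinct numbers. Let $q_{\mathbf m}$ be the denominator of $t_{\mathbf m}$.

\begin{lemma}\label{lem:flow}
Let $K$ be a positive nondecreasing function with $\sum_{q\ge1}1/(qK(q))\le1/4$. Then there are numbers $p_{\mathbf m}\ge0$ with $p_\varnothing\ge1/2$ and $p_{\mathbf m}=\sum_{k\ne0}p_{\mathbf mk}$, such that
\[\sum_{q_{\mathbf m}=q}p_{\mathbf m}\ll\frac{\log(2q)}q,\qquad\sum_{q_{\mathbf m}=q}p_{\mathbf m}^2\ll\frac{K(q)}{q^3}.\]
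\end{lemma}
\begin{proof}
Write $q=q_{\mathbf m}$ and $|t_{\mathbf m}|=1-g/q$ with an integer $1\le g\le q$. At most two words share a pair $(q,g)$. Put
\[\kappa_{\mathbf m}=\frac1{q^2(1-t_{\mathbf m}^2)}\le\frac1{gq}.\]
We have $q_{\mathbf mk}=q|t_{\mathbf m}+2k|$, and the sum $\sum_{k\in\ZZ}((t+2k)^2-1)^{-1}$ telescopes to $0$. Hence $\kappa_{\mathbf m}=\sum_{k\ne0}\kappa_{\mathbf mk}$. (This is the invariance of the density $1/(1-t^2)$ used in~\cite{HMR}.) So $\kappa$ defines a probability measure on infinite words.

Call a word \emph{bad} if $q\ge gK(g)$. Since $K\ge4$, a bad word has $|t_{\mathbf m}|\ge3/4$. Its last letter is then $\pm1$, and deleting it changes $(q,g)$ to $(q-g,g)$. Thus a bad word with no shorter bad prefix has $gK(g)\le q<gK(g)+g$. The probability that an infinite word has a bad prefix is therefore at most $\sum_g2g/(g^2K(g))\le1/2$.

Let $p_{\mathbf m}$ be the probability that an infinite word begins with $\mathbf m$ and has no bad prefix. Then $p_{\mathbf m}\le1/(gq)$, and $p_{\mathbf m}=0$ unless $g>q/K(q)$. Summing over $g$ gives both estimates.
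\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}\textup{(ii)}]
By assumption, $\sum_{i\ge2}4^i/M(2^{-i})<\infty$. So the numbers $d_j=\sum_{i\ge2}2^{-|i-j|}4^i/M(2^{-i})$, $j\ge1$, are summable, and $1/2\le d_{j+1}/d_j\le2$. Put $K(q)=C2^j/d_j$ for $2^{j-1}\le1+\log q<2^j$. For large $C$ this function satisfies the hypothesis of Lemma~\ref{lem:flow}. For $2^{-j-1}<\delta\le2^{-j}$ and $j\ge2$ we have
\begin{equation}\label{eq:K}
\sum_{q\ge1}\frac{K(q)}{q^{1+2\delta}}\ll\sum_{i\ge1}\frac{4^i}{d_i}e^{-2^i\delta}\ll\frac{4^j}{d_j}\le M(\delta).
\end{equation}

Write $e_\tau(x)=e^{i\pi\tau x^2}$, so that $\ft e_\tau=(-i\tau)^{-1/2}e_{-1/\tau}$. Let $N$ be a large integer, and define
\[u_\varnothing=-\cF(T^{2N}e_i),\qquad u_{\mathbf mk}=-\cF(T^{2k}u_{\mathbf m}).\]
Put $\tau_\varnothing=-1/(i+2N)$, $\tau_{\mathbf mk}=-1/(\tau_{\mathbf m}+2k)$, and $y_{\mathbf m}=\Im\tau_{\mathbf m}$. Then $u_{\mathbf m}$ is a unimodular multiple of $y_{\mathbf m}^{1/4}e_{\tau_{\mathbf m}}$. The $\tau_{\mathbf m}$ are distinct points of the orbit $\SL_2(\ZZ)i$, and they lie in the unit disk. The composition $\tau\mapsto(a\tau+b)/(c\tau+d)$ that takes $\tau_\varnothing$ to $\tau_{\mathbf m}$ takes $0$ to $t_{\mathbf m}$ and maps $[-1,1]$ into itself. So $|c|<|d|=q_{\mathbf m}$, and $y_{\mathbf m}\asymp(Nq_{\mathbf m})^{-2}$. With the weights of Lemma~\ref{lem:flow}, set
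\begin{align*}
f&=p_\varnothing e_i+\sum_{\mathbf m}p_{\mathbf m}(u_{\mathbf m}+\ft u_{\mathbf m})\\
&=p_\varnothing(1-e^{2\pi iNx^2})e_i+\sum_{\mathbf m}\Big(p_{\mathbf m}-\sum_{k\ne0}p_{\mathbf mk}e^{2\pi ikx^2}\Big)u_{\mathbf m}.
\end{align*}
All these series converge absolutely and uniformly, because $\sum p_{\mathbf m}y_{\mathbf m}^{1/4}\ll N^{-1/2}$. The first expression shows that $\ft f=f$ as distributions, and the second that $f(\sqrt n)=0$ for all $n\ge0$. The second also gives $f((2N)^{-1/2})=2p_\varnothing+O(N^{-1/2})$. We fix $N$ so large that this is nonzero.

It remains to bound the moments. Let $s=1-\delta$ and $\nu=s+1/2\in[5/4,3/2]$. We have
\[\Big|\int|x|^{2s}e_\tau\overline{e_{\tau'}}\,dx\Big|\ll|\tau-\overline{\tau'}|^{-\nu}.\]
For $\ft e_\tau$ and $\ft e_{\tau'}$ the same bound holds with the extra factor $|\tau\tau'|^s$, which is at most $1$ in the unit disk. Consider the kernel $k(\tau,\tau')=(yy')^{\nu/2}|\tau-\overline{\tau'}|^{-\nu}$, where $y=\Im\tau$ and $\tau'=x'+iy'$. Since the $\tau_{\mathbf m}$ are separated in the hyperbolic metric,
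\[\sum_{\mathbf m}k(\tau,\tau_{\mathbf m})\,y_{\mathbf m}^{1/2}\ll\int_\HH k(\tau,\tau')\frac{dx'\,dy'}{(y')^{3/2}}\ll y^{1/2}\int_0^\infty\frac{t^{(\nu-3)/2}\,dt}{(1+t)^{\nu-1}}\ll y^{1/2}.\]
By Schur's test, the matrix $k(\tau_{\mathbf m},\tau_{\mathbf m'})$ is bounded on $\ell^2$, uniformly in $\delta$. As $f$ is bounded, Lemma~\ref{lem:flow} and~\eqref{eq:K} give
\[M_f(\delta)\ll1+\sum_{\mathbf m}p_{\mathbf m}^2y_{\mathbf m}^{-s}\ll\sum_{q\ge1}\frac{K(q)}{q^{1+2\delta}}\ll M(\delta).\]
In particular, $f$ is integrable, and a small multiple of $f$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In~(i) with $\alpha>3/2$, the moments $M_f(\delta)$ are bounded and $\Psi(f)\in\sq\oplus\sq$ for small $\sigma$. In~(ii), $f$ is admissible and $M_f(\delta)\ll\delta^{-2}$. So Theorem~\ref{thm:test}(i) applies in both cases. For $1<\alpha<3/2$ take $f=\ip x^{-\alpha}$, whose Fourier transform is continuous and decays exponentially. By Theorem~\ref{thm:growth}, the series~\eqref{eq:RV} for $f+\ft f$ does not converge absolutely at any $x$ with $x^2\notin\ZZ$. These examples also cover $\alpha\le1$.
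\end{proof}

\section{Open questions and concluding remarks}
\subsection*{Slowly decaying functions}
Let $f$ be the function~\eqref{eq:example}, and write $f=\sin(\pi x^2)v$ with $v=\cos(\pi x)\ip x^{-\beta}$. Then $Hf=O(\ip x^{1-\beta})$, so~\eqref{eq:rad} holds. The computation that led to~\eqref{eq:mult} gives $\cF(T^{-1}v)=Te^{i\pi(D^2-1/4)}v$. The function $\ft v$ is of Schwartz class away from $\pm1/2$, and $e^{i\pi(\xi^2-1/4)}-1$ vanishes at these two points. So, up to a Schwartz function, $e^{i\pi(D^2-1/4)}v-v$ is a sum of convolutions of $e^{\pm i\pi x}(\ip x^{-\beta})'$ with Schwartz functions. It follows that $\ft f$ is continuous and $\ft f=-f+O(\ip x^{-\beta-1})$. Thus $f\in\mathcal V_\sigma$ for $\sigma<\beta-1/2$, as claimed in the introduction.

\subsection*{Pointwise decay}
The examples in Theorem~\ref{thm:test}(ii) are small in the mean, and the counterexamples in Corollary~\ref{cor}(i) concern absolute convergence. Neither settles the following.

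\begin{question}
Given $\alpha<3/2$, is there a nonzero admissible $f$ with $f(x)=O(|x|^{-\alpha})$ and $\Psi(f)=0$?
\end{question}

By Corollary~\ref{cor}(ii) there is no such function for $\alpha=3/2$.

\subsection*{Larger samples}
We have not decided whether the series in Theorem~\ref{thm:growth} diverges at $\alpha=3/4$. For samples outside $\sq$ we have proved only the sufficiency of~\eqref{eq:rad}. In particular, our results do not contain~\cite[Theorem~7.1]{BRS}, which allows the series to converge conditionally.

\end{document}
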